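\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}

\begin{document}

\title[Rigidity of the Frenkel--Gross connection]{A short proof of the
rigidity of the Frenkel--Gross connection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frenkel and Gross attached to every simple complex algebraic group an
irregular connection on $\gm$. They proved that its intermediate
extension to $\pone$ has no de Rham cohomology in the adjoint
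representation, or in certain small representations. We give an
elementary proof of this theorem which treats all of these
representations together. The principal grading splits the de Rham
complex into a direct sum of two subcomplexes, and this alone forces
$H^1$ to vanish. The groups $H^0$ and $H^2$ are found from the leading
term of a horizontal section.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple complex algebraic group with Lie algebra $\g$. In
\cite{FG}, E.~Frenkel and B.~Gross introduced the connection
\begin{equation}    \label{conn}
d + N \frac{dt}{t} + E \, dt
\end{equation}
on the trivial $G$-bundle over $\gm$, where $N$ is a sum of root
vectors for the negative simple roots and $E$ is a highest root
vector. It is now known to be the de Rham counterpart of the
Kloosterman sheaves of Heinloth, Ng\^o and Yun \cite{HNY,Zhu}. The main
theorem of \cite{FG} says that the intermediate extension of
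\eqref{conn} to $\pone$ has no cohomology in the adjoint
representation, so that the connection is cohomologically rigid. It
says the same of the standard representations of $SL_n$, $Sp_{2n}$,
$SO_{2n+1}$ and $G_2$.

Two proofs are given in \cite{FG}. The first uses duality to pass to
solutions in doubly infinite formal series, and shows by induction
along the principal grading that these contain no negative powers of
$t$. The inductive step rests on V.~Kac's results on the principal
Heisenberg subalgebra of an affine Kac--Moody algebra \cite{Kac}, and
on separate matrix computations for the small representations.
T.-H.~Chen \cite{Chen} extended this method to $\theta$-connections.
The second proof uses P.~Deligne's Euler characteristic formula
\cite{D}, together with a description of the differential Galois group
and its inertia subgroups. Numerical criteria of this kind have since
been applied to larger families of connections \cite{KS,JY}.

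\medskip

Our proof also uses the principal grading of the loop algebra
$L = \g[t,t^{-1}]$. The de Rham differential is
$\nabla = t\,d/dt + (N+tE)$. Its first term has degree $0$, its second
has degree $1$, and the first term kills the component of $L$ of degree
$0$. These facts appear in Section 10 of \cite{FG}, where they start
the induction. Our observation is that they make the induction
unnecessary, because they imply that the de Rham complex is a direct
sum
$$
\big[ L_{<0} \overset{\nabla}\longrightarrow L_{<1} \big] \; \oplus \;
\big[ L_{\geq 0} \overset{\nabla}\longrightarrow L_{\geq 1} \big].
$$
A class in $H^1$ of the intermediate extension can be represented by a
form vanishing to high order at $\infty$, and also by a form vanishing
to high order at $0$. It therefore lies in both summands, and is zero.

To compute $H^0$ and $H^2$ we need one more fact, due to B.~Kostant
\cite{Ko}: the element $N+E$ is semi-simple. We include its short
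proof. Beyond this we use only basic facts about root systems and
representations, the definition of the intermediate extension, and a
Mayer--Vietoris sequence. In particular, we do not need the regularity
of $N+E$, the exponents of $\g$, the Heisenberg subalgebra, the formal
structure of the connection at $\infty$, or an Euler characteristic
formula. We do not revisit the other results of \cite{FG}, such as the
determination of the differential Galois group.

\medskip

In Section \ref{connection} we fix notation and state the theorem.
Section \ref{intermediate} describes the cohomology of an intermediate
extension in terms of Laurent polynomials. We treat $H^1$ in Section
\ref{first}, and $H^0$ and $H^2$ in Section \ref{horizontal}, for all
representations whose weights satisfy a certain bound. In Section
\ref{special} we apply this to the adjoint and small representations.
Section \ref{related} lists other connections whose de Rham complex
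splits in the same way.

\section{The connection and its de Rham cohomology}
\label{connection}

Choose a maximal torus $T$ and a Borel subgroup $B \supset T$ of $G$
(the group is called $\check{G}$ in \cite{FG}). Let
$\al_1,\ldots,\al_\ell$ be the simple roots, $\theta$ the highest root,
and $\rho \in \on{Lie}(T)$ half the sum of the positive coroots. Then
$\al_i(\rho) = 1$ and $\theta(\rho) = h-1$, where $h$ is the Coxeter
number. Take any non-zero root vectors $X_{-\al_i} \in \g_{-\al_i}$ and
$E \in \g_\theta$, and put $N = \sum_i X_{-\al_i}$. Thus
\begin{equation}    \label{weights}
[\rho,N] = -N, \qquad [\rho,E] = (h-1)E.
\end{equation}

Let $V$ be a finite-dimensional representation of $G$, and $\F(V)$ the
flat vector bundle on $U = \gm$ obtained from \eqref{conn}. We
trivialize one-forms on $U$ by $dt/t$ and set
$$
L = V[t,t^{-1}], \qquad D = t\frac{d}{dt}, \qquad p = N + tE.
$$
The de Rham complex of $\F(V)$ then becomes
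\begin{equation}    \label{complex}
\nabla = D + p: \; L \longrightarrow L.
\end{equation}
We write $\nabla(V)$ when the representation has to be specified.

For an algebraic $\D$-module $\M$ on a curve, $H^i$ will denote the
hypercohomology of the complex $\M \to \M \otimes \Omega^1$, placed in
degrees $0$ and $1$. On an affine curve it is computed by global
sections, so
$$
H^0(U,\F(V)) = \on{Ker} \nabla, \qquad H^1(U,\F(V)) = L/\nabla L.
$$
For the open embedding $j: U \to \pone$, the intermediate extension
$j_{!*}\F(V)$ is the image of $j_!\F(V) \to j_*\F(V)$.

The {\em small representations} are the standard representations of
$SL_n$, $Sp_{2n}$ and $SO_{2n+1}$, the $7$-dimensional representation
of $G_2$, and their duals.

\begin{thm}[\cite{FG}, Theorem 1]    \label{main}
If $V$ is the adjoint representation or a small representation, then
$H^i(\pone,j_{!*}\F(V)) = 0$ for all $i$.
\end{thm}

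We will derive this from the following uniform statement, in which
$V^{\rho,N,E}$ denotes the subspace of $V$ killed by $\rho$, $N$ and
$E$.

\begin{thm}    \label{general}
Suppose that the eigenvalues of $\rho$ on $V$ lie in the interval
$[1-h,h-1]$. Then
\begin{align*}
H^0(\pone,j_{!*}\F(V)) &= V^{\rho,N,E}, \\
H^1(\pone,j_{!*}\F(V)) &= 0, \\
H^2(\pone,j_{!*}\F(V))^* &\simeq (V^*)^{\rho,N,E}.
\end{align*}
\end{thm}

The same bound on the weights occurs in Section 14 of \cite{FG}, where
it comes out of the general dimension formula by an argument of
M.~Reeder. What is new here is the proof.

\section{The intermediate extension}    \label{intermediate}

This section applies to any connection on $\gm$; the form of $p$ plays
no role. The proposition is a version of standard facts (see
\cite{Katz}, Section 2.9, and \cite{BE}), which we prove to keep the
paper self-contained.

\begin{prop}    \label{MV}
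For $m$ sufficiently large, let $W_0$ and $W_\infty$ be the images of
$t^m V[t]$ and $t^{-m}V[t^{-1}]$ in $L/\nabla L$. Then
\begin{align*}
H^0(\pone,j_{!*}\F(V)) &= \on{Ker} \nabla(V), \\
H^1(\pone,j_{!*}\F(V)) &\simeq W_0 \cap W_\infty, \\
H^2(\pone,j_{!*}\F(V))^* &\simeq \on{Ker} \nabla(V^*).
\end{align*}
\end{prop}

\begin{proof}
The module $\M = j_{!*}\F(V)$ is contained in $j_*\F(V)$ and agrees
with it over $U$. It has no non-zero quotient supported in
$\{0,\infty\}$, because it is a quotient of $j_!\F(V)$ and $j_!$ is
left adjoint to restriction.

Put $U_0 = U \cup \{0\}$ and $M = \Gamma(U_0,\M) \subset L$. The vector
field $d/dt$ acts by $\pa = t^{-1}\nabla$, and each element of $L/M$ is
killed by a power of $t$. If $x \in L/M$ satisfies $\pa x = 0$ and
$t^k x = 0$ with $k \geq 1$, then $k t^{k-1}x = [\pa,t^k]x = 0$. Hence
$\pa$ is injective on $L/M$. By the snake lemma, the restriction map
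$$
H^i(U_0,\M) \to H^i(U,\F(V))
$$
is bijective for $i=0$ and injective for $i=1$.

For all large $m$, the module $M$ contains $\Lambda = t^{m-1}V[t]$. Its
quotient by the submodule $\sum_{k \geq 0} \pa^k \Lambda$ is supported
at $0$, and so vanishes. Thus $M = \Lambda + \pa M$. Since
$\Lambda \, dt = t^m V[t] \, dt/t$, the image of $H^1(U_0,\M)$ in
$L/\nabla L$ is $W_0$. The same argument applies to
$U_\infty = U \cup \{\infty\}$ and $W_\infty$. In particular, $W_0$ and
$W_\infty$ do not depend on $m$ once it is large.

The Mayer--Vietoris sequence for $\pone = U_0 \cup U_\infty$ now gives
the formula for $H^0$, and an exact sequence
$$
0 \to H^1(\pone,\M) \to W_0 \oplus W_\infty \to L/\nabla L \to
H^2(\pone,\M) \to 0,
$$
whose middle map is the difference of the inclusions. This gives the
formula for $H^1$. It also identifies $H^2(\pone,\M)^*$ with the space
of linear forms on $L$ which vanish on $t^mV[t] + t^{-m}V[t^{-1}]$ for
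large $m$, and on $\nabla L$. The first condition says that the form
sends $f$ to the constant term of $\langle g,f \rangle$, for a unique
$g \in V^*[t,t^{-1}]$. The second then says that $\nabla g = 0$, since
$\langle \nabla g,f \rangle + \langle g,\nabla f \rangle =
D\langle g,f \rangle$ has no constant term.
\end{proof}

\section{The vanishing of the first cohomology}    \label{first}

In this section and the next, $V$ satisfies the hypothesis of Theorem
\ref{general}. The principal grading
$L = \bigoplus_{k \in \frac12\Z} L_k$ is the decomposition into
eigenspaces of $hD - \rho$. In other words,
$$
\deg (v t^n) = nh - a \qquad \text{if} \quad \rho v = av.
$$
The operator $D$ preserves degrees, and $p$ raises them by $1$, by
\eqref{weights}. We write $L_{\geq c}$ and $L_{<c}$ for the sums of the
$L_k$ with $k \geq c$ and $k<c$.

If $vt^n$ has degree $k$ with $0 \leq k < 1$, then $|nh| = |k+a| < h$,
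so $n=0$. Therefore
\begin{equation}    \label{constant}
D L_k = 0 \qquad \text{for} \quad 0 \leq k < 1.
\end{equation}
It follows that $\nabla L_{\geq 0} \subset L_{\geq 1}$. We also have
$\nabla L_{<0} \subset L_{<1}$, and hence
\begin{equation}    \label{split}
L/\nabla L = \big( L_{<1}/\nabla L_{<0} \big) \oplus
\big( L_{\geq 1}/\nabla L_{\geq 0} \big).
\end{equation}
For $m \geq 1$ we have $t^{-m}V[t^{-1}] \subset L_{<1}$ and
$t^m V[t] \subset L_{\geq 1}$. So $W_\infty$ lies in the first summand
of \eqref{split} and $W_0$ lies in the second. By Proposition \ref{MV},
$$
H^1(\pone,j_{!*}\F(V)) \simeq W_0 \cap W_\infty = 0.
$$

\section{Horizontal sections}    \label{horizontal}

It remains to find $\on{Ker}\nabla$. The next lemma and its proof go
back to Kostant \cite{Ko}; the argument is also familiar from affine
Toda theory (see \cite{OTU}, Section 2.4).

\begin{lem}    \label{semisimple}
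The operator $N+E$ on $V$ is diagonalizable.
\end{lem}

\begin{proof}
Let $e_\al$ be the root vectors of a Chevalley basis, with
$[e_\al,e_{-\al}] = \al^\vee$. Give $V$ a Hermitian inner product
invariant under the associated compact form of $G$, so that
$e_\al^* = e_{-\al}$. Write $\theta^\vee = \sum_i b_i \al_i^\vee$,
where all $b_i > 0$, and put
$$
z = e_\theta + \sum_i \sqrt{b_i} \; e_{-\al_i}.
$$
Since neither $\theta + \al_i$ nor $\al_i - \al_j$ is a root,
$[z,z^*] = \theta^\vee - \sum_i b_i \al_i^\vee = 0$. Thus $z$ is
normal, and hence diagonalizable. For $c \in \C^\times$, a suitable
element of $T$ conjugates $cz$ to $N + c^h \gamma \, e_\theta$, where
$\gamma \neq 0$ does not depend on $c$, because $\theta$ has height
$h-1$. We may choose $c$ so that this is $N+E$.
\end{proof}

\begin{prop}    \label{kernel}
We have $\on{Ker} \nabla = V^{\rho,N,E}$.
\end{prop}

\begin{proof}
As $\rho$ is a linear combination of the simple coroots, there is an
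element $X \in \bigoplus_i \g_{\al_i}$ with $[X,N] = \rho$. It commutes
with $E$, so $[X,p] = \rho$.

Let $f \neq 0$ satisfy $\nabla f = 0$. Let $y \in L_k$ be its non-zero
component of highest degree, and $y'$ its component of degree $k-1$. In
degrees $k+1$ and $k$, the equation $\nabla f = 0$ reads
$$
py = 0, \qquad Dy = -py'.
$$
The first equation gives $\rho y = [X,p]y = -pXy$, and so
\begin{equation}    \label{lead}
ky = (hD - \rho)y = p(Xy - hy').
\end{equation}
Setting $t=1$, we see that $k\,y(1)$ lies in both the kernel and the
image of $N+E$. By Lemma \ref{semisimple}, it is zero. But
$y(1) \neq 0$, because the coefficients of $y$ lie in distinct
eigenspaces of $\rho$. Hence $k=0$.

By \eqref{constant}, $y$ is a constant. It has degree $0$ and is killed
by $N+tE$, so $y \in V^{\rho,N,E}$. Every element of $V^{\rho,N,E}$ is
horizontal. Thus $f-y$ is horizontal, and all of its components have
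negative degree. We have just shown that a non-zero horizontal section
has highest degree $0$, so $f = y$.
\end{proof}

The hypothesis of Theorem \ref{general} holds for $V^*$ whenever it
holds for $V$. Propositions \ref{MV} and \ref{kernel} therefore give
the formulas for both $H^0$ and $H^2$, and Theorem \ref{general} is
proved.

\medskip

For $V = \g$, the step leading to \eqref{lead} is close to a
computation with the Kac--Moody cocycle in Section 3 of \cite{Chen}.
There the term involving $\rho$ is removed using the Killing form and
the commutativity of the centralizer of $p$. The identity
$\rho = [X,p]$ removes it in every representation.

\section{The adjoint and small representations}    \label{special}

To prove Theorem \ref{main}, we check the bound on the eigenvalues of
$\rho$, and that no non-zero vector of $V$ or $V^*$ is killed by both
$\rho$ and $N$.

Let $V = \g \simeq \g^*$. The non-zero eigenvalues of $\rho$ are the
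heights of the roots, which lie in $[1-h,h-1]$. The kernel of $\rho$ is
$\on{Lie}(T)$. For $x \in \on{Lie}(T)$ we have
$[N,x] = \sum_i \al_i(x) X_{-\al_i}$, which vanishes only if $x=0$.

For the small representations, the largest eigenvalue $a$ of $\rho$ is
its value on the highest weight:

\medskip

\begin{center}
\begin{tabular}{l|l|l|l}
$G$ & $\dim V$ & $a$ & $h$ \\
\hline
$SL_n$ & $n$ & $(n-1)/2$ & $n$ \\
\hline
$Sp_{2n}$ & $2n$ & $n - 1/2$ & $2n$ \\
\hline
$SO_{2n+1}$ & $2n+1$ & $n$ & $2n$ \\
\hline
$G_2$ & $7$ & $3$ & $6$
\end{tabular}
\end{center}

\medskip

\noindent In each case $0 < a \leq h-1$ and $\dim V = 2a+1$. The last
equality shows that $V$, and hence $V^*$, is irreducible under the
${\mathfrak{sl}}_2$-triple $(2X,2\rho,N)$, with $X$ as in the proof of
Proposition \ref{kernel}. So the eigenvalues of $\rho$ lie in $[-a,a]$,
and $\rho$ acts on the kernel of $N$ by $-a \neq 0$.

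Theorem \ref{main} now follows from Theorem \ref{general}. \qed

\medskip

The bound in Theorem \ref{general} cannot be relaxed in general. For
$G = SL_2$ and $V = \on{Sym}^3$, the largest eigenvalue of $\rho$ is
$h - \frac12$, and $H^1$ has dimension $1$ (\cite{FG}, Section 12).

\section{Related connections}    \label{related}

Section \ref{first} uses nothing about $\rho$, $h$, $N$ and $E$ except
the relations \eqref{weights} and the bound on the eigenvalues. Suppose
that $\rho' \in \g$ is semi-simple, that the eigenvalues of
$\on{ad}\rho'$ are integers in $[1-h',h'-1]$, and that
$$
[\rho',N'] = -N', \qquad [\rho',E'] = (h'-1)E'.
$$
The same argument then shows that the intermediate extension of
$$
d + N' \frac{dt}{t} + E' \, dt
$$
has $H^1 = 0$ in the adjoint representation. This covers the subregular
connections of \cite{FG}, Section 15. It also covers the
$\theta$-connections of inner gradings with Kac coordinate $s_0 > 0$.
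For these, Chen \cite{Chen} proved vanishing in all degrees when
$N'+E'$ is a stable vector (see also \cite{CY}). The splitting
\eqref{split} shows that in degree $1$ no stability or semi-simplicity
assumption is needed.

\begin{thebibliography}{HNY}

\bibitem[BE]{BE} S. Bloch and H. Esnault, {\em Local Fourier transforms
and rigidity for $\D$-modules}, Asian J. Math. {\bf 8} (2004),
587--605.

\bibitem[C]{Chen} T.-H. Chen, {\em Vinberg's $\theta$-groups and rigid
connections}, Int. Math. Res. Not. (2017); arXiv:1409.3517.

\bibitem[CY]{CY} T.-H. Chen and L. Yi, {\em Geometric Langlands for
irregular theta connections and epipelagic representations},
arXiv:2407.20593.

\bibitem[D]{D} P. Deligne, {\em \'Equations diff\'erentielles \`a
points singuliers r\'eguliers}, Lecture Notes in Math. {\bf 163},
Springer, 1970.

\bibitem[FG]{FG} E. Frenkel and B. Gross, {\em A rigid irregular
connection on the projective line}, Ann. of Math. {\bf 170} (2009),
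1469--1512; arXiv:0901.2163.

\bibitem[HNY]{HNY} J. Heinloth, B. C. Ng\^o and Z. Yun, {\em
Kloosterman sheaves for reductive groups}, Ann. of Math. {\bf 177}
(2013), 241--310.

\bibitem[JY]{JY} K. Jakob and Z. Yun, {\em A Deligne--Simpson problem
for irregular $G$-connections over $\pone$}, arXiv:2301.10967.

\bibitem[Kac]{Kac} V. Kac, {\em Infinite dimensional Lie algebras},
3rd ed., Cambridge University Press, 1990.

\bibitem[KS]{KS} M. Kamgarpour and D. Sage, {\em Rigid connections on
$\pone$ via the Bruhat--Tits building}, Proc. London Math. Soc.
{\bf 122} (2021); arXiv:1910.00181.

\bibitem[Katz]{Katz} N. Katz, {\em Exponential sums and differential
equations}, Ann. of Math. Studies {\bf 124}, Princeton University
Press, 1990.

\bibitem[Ko]{Ko} B. Kostant, {\em The principal three-dimensional
subgroup and the Betti numbers of a complex simple Lie group}, Amer. J.
Math. {\bf 81} (1959), 973--1032.

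\bibitem[OTU]{OTU} D. Olive, N. Turok and J. Underwood, {\em Affine
Toda solitons and vertex operators}, Nuclear Phys. B {\bf 409} (1993);
arXiv:hep-th/9305160.

\bibitem[Z]{Zhu} X. Zhu, {\em Frenkel--Gross' irregular connection and
Heinloth--Ng\^o--Yun's are the same}, Selecta Math. {\bf 23} (2017);
arXiv:1603.05796.

\end{thebibliography}

\end{document}
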